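\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof that full matrix algebras over $\F_q(x)$
can be split in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ivanyos, Kutas and R\'onyai: if an
algebra given by structure constants is isomorphic to $M_n(\F_q(x))$, then an
isomorphism can be found in deterministic polynomial time with an oracle for
factoring polynomials over $\F_q$. Like them, we intersect a maximal order
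over $\F_q[x]$ with a maximal order at infinity. The orders are built by
repeating a single step, which is justified by an elementary argument. In
their intersection, every nonzero element of every minimal left ideal has
rank one. Besides linear algebra, the only algorithm we call is R\'onyai's
for finding invariant subspaces over $\F_q$.
\end{abstract}

\bigskip\noindent
\textbf{Mathematics Subject Classification:} 68W30, 16Z05, 16H10

\section{Introduction}

To take apart a finite dimensional algebra over a field $\K$, one factors out
the radical, separates the simple components, and looks for a minimal left
ideal in each of them. For $\K=\F_q(x)$ the first two stages were settled by
Ivanyos, R\'onyai and Sz\'ant\'o \cite{IRSz}. This note is about the third
stage, for an algebra $\A\cong M_n(\K)$. The action of $\A$ on a minimal left
ideal gives an isomorphism onto $M_n(\K)$, and computing such a map is called
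the \emph{explicit isomorphism problem}. It is enough to find an element $z$
of rank one, because $\A z$ is then a minimal left ideal.

The input is the multiplication table $a_ia_j=\sum_k\gamma_{ijk}a_k$ of a
basis $a_1,\dots,a_m$ of $\A$, where $m=n^2$. Each \emph{structure constant}
$\gamma_{ijk}$ is a quotient of two polynomials, given by their lists of
coefficients. An \emph{f-algorithm} is a deterministic algorithm with access
to an oracle that factors univariate polynomials over $\F_q$.

R\'onyai \cite{Ro} solved the problem over finite fields. Ivanyos, R\'onyai
and Schicho \cite{IRS} treated number fields, with an additional oracle for
factoring integers and with $n$ and the field bounded. The solution over
$\F_q(x)$ is due to Ivanyos, Kutas and R\'onyai \cite{IKR}, and it has three
parts. First, two maximal orders are built prime by prime, using reduced
traces, localizations, radicals and two enlargement tests. The correctness of
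the tests rests on results about extremal orders quoted from \cite{IR}.
Second, the orders are intersected by means of lattice basis reduction, and a
matching argument shows that the intersection contains an idempotent of rank
one. Third, such an idempotent is located through a Wedderburn--Malcev
complement and a complete system of primitive idempotents. Montessinos
\cite[Section~1.3]{Mo}, \cite{MoTh} has since explained the existence of the
idempotent by Grothendieck's theorem on vector bundles over the projective
line. That interpretation does not remove the need to compute the maximal
orders or the idempotent.

We keep the plan of intersecting two maximal orders, and simplify all three
parts. The orders are enlarged by one test, which handles all primes together
and is proved from scratch in a few lines (Lemma~\ref{lem:enlarge}). No traces,
localizations or extremal orders appear. The intersection is obtained by
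solving linear equations over $\F_q$, without any basis reduction algorithm.
The search for an idempotent is dropped, since an arbitrary minimal left ideal
of the intersection already supplies an element of rank one
(Theorem~\ref{thm:rank}).

Section~\ref{sec:lattices} contains the one fact about lattices that we need.
Maximal orders are constructed in Section~\ref{sec:orders}, and
Section~\ref{sec:rank} completes the proof of the main result of \cite{IKR}:

\begin{theorem}\label{thm:main}
There is an f-algorithm which, given structure constants of an algebra
$\A\cong M_n(\F_q(x))$, outputs an isomorphism $\A\to M_n(\F_q(x))$ in time
polynomial in $n$ and the size of the structure constants.
\end{theorem}

There is no restriction on $n$ or on the characteristic. Answering the oracle
calls by Berlekamp's methods \cite{Be} gives a Las Vegas algorithm, and a
deterministic one when the characteristic is bounded.

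Several ingredients have earlier sources. Lemma~\ref{lem:basis} is the
Dedekind--Weber form \cite{DW} of Grothendieck's theorem, with its usual
proof. Lemma~\ref{lem:bound} uses the classical isomorphism
$\A\otimes\A^{\mathrm{op}}\cong\End_\K(\A)$. Enlarging an order by the
multipliers of an ideal goes back to Zassenhaus \cite{Za}, and maximal
two-sided ideals are used for this in \cite{IR} and by Friedrichs \cite{Fr}.
We therefore claim no novelty for the statement of Lemma~\ref{lem:enlarge}.
Its proof is modelled on the textbook proof that the primes of a Dedekind
domain are invertible. Storing orders as subspaces of a fixed finite space
is an idea from \cite{IKR}.

\section{Lattices over function fields}\label{sec:lattices}

From now on $\K=\F_q(x)$. Determinants and linear systems over $\K$ can be
handled in polynomial time, by clearing denominators and using fraction-free
elimination \cite{Ba}.

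Write $|f/g|=\deg f-\deg g$ for the \emph{degree} of a rational function, with
$|0|=-\infty$. For $v\in\K^n$ let $|v|$ be the largest degree of a coordinate.
The set
$$R_\infty=\{\alpha\in\K:|\alpha|\le0\}$$
is a discrete valuation ring with prime element $1/x$ and residue field $\F_q$.
The letter $R$ will stand for either of the principal ideal domains $\F_q[x]$
and $R_\infty$. An \emph{$R$-lattice} in a $\K$-space $V$ is a finitely
generated $R$-submodule that spans $V$. It is free of rank $\dim V$.

\begin{lemma}\label{lem:basis}
Let $L$ be an $\F_q[x]$-lattice and $L'$ an $R_\infty$-lattice in the same
$n$-dimensional space. There are a basis $v_1,\dots,v_n$ of $L$ and integers
$d_1\le\dots\le d_n$ such that the vectors $x^{-d_i}v_i$ form a basis of $L'$.
\end{lemma}

\begin{proof}
Choose coordinates in which $L'=R_\infty^n$. For a basis $v_1,\dots,v_n$ of
$L$ we have $\sum|v_i|\ge|\det(v_1,\dots,v_n)|$, and the right side does not
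depend on the basis. So we may choose a basis that minimizes $\sum|v_i|$. Order
it so that the degrees $d_i=|v_i|$ are nondecreasing, and put
$u_i=x^{-d_i}v_i\in L'$.

Suppose that the $u_i$ are linearly dependent modulo $1/x$. Then
$|u_j+\sum_{i<j}c_iu_i|<0$ for some $j$ and some $c_i\in\F_q$. Hence
$v_j+\sum_{i<j}c_ix^{d_j-d_i}v_i$ has degree less than $d_j$. This vector can
replace $v_j$ in the basis of $L$, contrary to minimality. Thus
$\det(u_1,\dots,u_n)$ is a unit of $R_\infty$, and the $u_i$ form a basis
of $L'$.
\end{proof}

\section{Maximal orders over $\F_q[x]$ and $R_\infty$}\label{sec:orders}

\subsection{Preliminaries}

We use the following result about finite fields.

\begin{proposition}[R\'onyai \cite{Ro}]\label{prop:finite}
Given square matrices of the same size over $\F_q$, a polynomial time
f-algorithm finds a proper nonzero common invariant subspace, or reports that
there is none.
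\end{proposition}

Let $B$ be a finite $\F_q$-algebra with identity, given by structure constants.
Applying the proposition recursively gives a composition series of $B$ as a
left module over itself. Its first nonzero term is a \emph{minimal left ideal}.
The annihilators of its factors are \emph{all the maximal two-sided ideals}
of $B$. Indeed, every simple left module occurs as a factor, and by
Wedderburn's theorem the maximal two-sided ideals of a finite ring are exactly
the annihilators of its simple left (or right) modules.

For the proofs, but not for the algorithm, we identify $\A$ with $\End_\K(V)$,
where $\dim V=n$. An \emph{$R$-order} is an $R$-lattice in $\A$ that is also a
subring containing $1$. For an $R$-lattice $L$ in $V$, the ring
$$\Ord(L)=\{a\in\A:aL\subseteq L\}\cong M_n(R)$$
is an $R$-order. Any $R$-order $\Lambda$ is contained in $\Ord(\Lambda v)$,
where $0\ne v\in V$. Hence \emph{every maximal $R$-order has the form
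$\Ord(L)$}.

A first order is easy to write down. Find the identity of $\A$ by solving a
linear system, and exchange it into the basis, so that $a_1=1$. Take a nonzero
$\delta\in R$ with all $\delta\gamma_{ijk}\in R$: the product of the
denominators if $R=\F_q[x]$, and $x^{-e}$ with $e=\max|\gamma_{ijk}|$ if
$R=R_\infty$. Then
$$b_1=1,\quad b_2=\delta a_2,\quad\dots,\quad b_m=\delta a_m$$
is a basis of an $R$-order $\Lambda_0$.

\begin{lemma}\label{lem:bound}
One can compute in polynomial time a nonzero $D\in R$ such that every $R$-order
$\Gamma\supseteq\Lambda_0$ is contained in $D^{-1}\Lambda_0$.
\end{lemma}

\begin{proof}
Consider the $m^2$ linear maps $T_{ij}:a\mapsto b_iab_j$ on $\A$. Their
$\K$-span contains every map $a\mapsto bac$. Taking matrix units for $b$ and
$c$, we see that this span is all of $\End_\K(\A)$, so the $T_{ij}$ are a basis
of that space. In the basis $b_1,\dots,b_m$, each $T_{ij}$ has a matrix over
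$R$. Write each of these matrices as one column of length $m^2$, and let
$D\neq0$ be the determinant of the resulting square matrix. By Cramer's rule,
$DT\in\sum RT_{ij}$ for every $T\in\End_\K(\A)$ whose matrix has entries
in $R$.

Apply this to $T:\sum\alpha_ib_i\mapsto\alpha_\ell b_1$, for any index $\ell$.
The order $\Gamma$ is stable under all $T_{ij}$, hence under $DT$. So if
$\sum\alpha_ib_i\in\Gamma$, then the scalar $D\alpha_\ell$ lies in $\Gamma$.
It is therefore integral over $R$, and so it belongs to $R$.
\end{proof}

Let $\Lambda\supseteq\Lambda_0$ be an $R$-order, and let $P$ be a two-sided
ideal of $\Lambda$ that contains $D$. The ring
$$O_l(P)=\{a\in\A:aP\subseteq P\}$$
lies between $\Lambda$ and $D^{-1}\Lambda$, so it is again an $R$-order.

\begin{lemma}\label{lem:enlarge}
If $\Lambda$ is not maximal, then $O_l(P)\ne\Lambda$ for some maximal two-sided
ideal $P$ of $\Lambda$ that contains $D$.
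\end{lemma}

\begin{proof}
Let $\Gamma\supsetneq\Lambda$ be an $R$-order. By Lemma~\ref{lem:bound},
$\Gamma/\Lambda$ is a finite right module over the finite ring
$\Lambda/D\Lambda$. Let $P\subset\Lambda$ be the annihilator of one of its
simple submodules. Then $P$ is a maximal two-sided ideal containing $D$, and
$$N=\{a\in\Gamma:aP\subseteq\Lambda\}$$
is a $\Lambda$-bimodule strictly larger than $\Lambda$. The product $NP$ is a
two-sided ideal of $\Lambda$ containing $P$, so it is $P$ or $\Lambda$. If
$NP=P$, then $N\subseteq O_l(P)$ and we are done.

Suppose that $NP=\Lambda$. With $N^0=\Lambda$, we then have $N^{j+1}P=N^j$ for
all $j\ge0$. The chain $N^0\subsetneq N^1\subseteq N^2\subseteq\cdots$ stays in
$\Gamma$, so there is a least $j$ with $N^j=N^{j+1}$, and $j\ge1$. Multiplying
on the right by $P$ gives $N^{j-1}=N^j$, a contradiction.
\end{proof}

\subsection{The algorithm}

Start with $\Lambda=\Lambda_0$. In each round, list the maximal two-sided
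ideals of the finite algebra $\Lambda/D\Lambda$, and compute $O_l(P)$ for their
inverse images $P$ in $\Lambda$. If some $O_l(P)$ differs from $\Lambda$, it
replaces $\Lambda$ and a new round begins. Otherwise stop.

By Lemma~\ref{lem:enlarge} the final order is maximal. Put
$d=\dim_{\F_q}R/DR$. This is $|D|$ for $R=\F_q[x]$ and $-|D|$ for $R=R_\infty$,
so it is polynomially bounded. By Lemma~\ref{lem:bound} the order can grow at
most $\dim_{\F_q}(D^{-1}\Lambda_0/\Lambda_0)=md$ times.

\subsection{The cost of a round}

Let $t=x$ if $R=\F_q[x]$, and $t=1/x$ if $R=R_\infty$. Let $W$ be the
$\F_q$-space with basis
$$t^jD^{-1}b_i\qquad(0\le j<2d,\ 1\le i\le m).$$
Then $D^{-1}\Lambda_0=W\oplus D\Lambda_0$. Each of the $R$-modules $\Lambda$,
$D\Lambda$, $P$, $O_l(P)$ met by the algorithm lies between $D\Lambda_0$ and
$D^{-1}\Lambda_0$. Such a module $M$ equals $(M\cap W)\oplus D\Lambda_0$, and
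we \emph{store} it as an $\F_q$-basis of $M\cap W$. This basis and the elements
$Db_i$ together generate $M$ over $R$. As $W$ is fixed, the data do not grow
from round to round.

\begin{lemma}\label{lem:linear}
Given a stored module $M$ and elements $y_1,\dots,y_s\in\A$, one can compute
the space $\{\xi\in\F_q^s:\sum\xi_iy_i\in M\}$ in polynomial time.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_r$ be the stored basis. The condition says that for some
$\eta\in\F_q^r$, all coordinates of $\sum\xi_iy_i-\sum\eta_jw_j$ in the basis
$Db_1,\dots,Db_m$ lie in $R$. Over a common denominator $g$, each coordinate
has the form $f/g$, where the polynomial $f$ depends linearly on $(\xi,\eta)$.
It lies in $\F_q[x]$ exactly when the remainder of $f$ modulo $g$ vanishes, and
in $R_\infty$ exactly when the terms of $f$ of degree above $\deg g$ vanish.
Both conditions are linear over $\F_q$. Solve for $(\xi,\eta)$ and project
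onto $\xi$.
\end{proof}

This lemma and Proposition~\ref{prop:finite} carry out a whole round. The lemma
gives $D\Lambda\cap W=\{w\in W:D^{-1}w\in\Lambda\}$, and hence elements
$u_1,\dots,u_r\in\Lambda\cap W$ that represent a basis of $\Lambda/D\Lambda$.
Applied to $M=D\Lambda$ and the elements $u_iu_j,u_1,\dots,u_r$, it gives the
structure constants of $\Lambda/D\Lambda$. Proposition~\ref{prop:finite} then
yields the ideals $P$, of which there are at most $r\le md$. Finally,
$O_l(P)\cap W$ consists of the $w\in W$ with $wp\in P$ for each generator $p$
of $P$, and the lemma computes this space too. We have proved:

\begin{theorem}\label{thm:order}
For $R=\F_q[x]$ and for $R=R_\infty$, a polynomial time f-algorithm computes, in
stored form, a maximal $R$-order between $\Lambda_0$ and $D^{-1}\Lambda_0$.
\qed
\end{theorem}

\section{Finding a rank one element in $\A$}\label{sec:rank}

Let $\Lambda$ be a maximal $\F_q[x]$-order and $\Delta$ a maximal
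$R_\infty$-order in $\A$. Their intersection $C=\Lambda\cap\Delta$ is an
$\F_q$-algebra containing $1$.

\begin{theorem}\label{thm:rank}
Every nonzero element of a minimal left ideal of $C$ has rank one in $\A$.
\end{theorem}

\begin{proof}
Write $\Lambda=\Ord(L)$ and $\Delta=\Ord(L')$, and take $v_i$ and $d_i$ from
Lemma~\ref{lem:basis}. Let $e_j\in\A$ be the rank one map that sends $v_j$ to
$v_1$ and the other $v_i$ to zero. It preserves $L$. It also preserves $L'$,
because $d_1\le d_j$ and
$$e_j(x^{-d_j}v_j)=x^{d_1-d_j}\,(x^{-d_1}v_1).$$
So $e_1,\dots,e_n\in C$. Now let $z$ be a nonzero element of a minimal left
ideal $I$ of $C$. The kernels of the $e_j$ intersect in zero, so $e_jz\ne0$ for
some $j$. By minimality $I=Ce_jz$. Thus $z=ce_jz$ for some $c\in C$, and $z$
has rank one.
\end{proof}

\begin{lemma}\label{lem:intersect}
If $\Lambda$ and $\Delta$ are the orders computed in Theorem~\ref{thm:order},
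then $C$ is finite, and a basis and structure constants for $C$ over $\F_q$ can
be found in polynomial time.
\end{lemma}

\begin{proof}
Let $D$ and $D'$ be the elements given by Lemma~\ref{lem:bound} for $\F_q[x]$
and for $R_\infty$. Then $\Lambda\subseteq D^{-1}\sum\F_q[x]a_i$ and
$\Delta\subseteq D'^{-1}\sum R_\infty a_i$. So $C$ lies in the $\F_q$-span of
the polynomially many independent elements
$$x^jD^{-1}a_i\qquad(0\le j\le|D|-|D'|,\ 1\le i\le m).$$
Apply Lemma~\ref{lem:linear} to these elements, once for $\Lambda$ and once for
$\Delta$, and intersect the two solution spaces. This gives a basis of $C$. The
structure constants are found by multiplying basis elements and comparing
coefficients.
\end{proof}

The complete algorithm has four steps.

\medskip\hrule
\begin{enumerate}
\item Compute a maximal $\F_q[x]$-order $\Lambda$ and a maximal
$R_\infty$-order $\Delta$.
\item Compute the finite algebra $C=\Lambda\cap\Delta$.
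\item Find a minimal left ideal of $C$, and take any nonzero element $z$ of it.
\item Select a $\K$-basis of $\A z$ from $a_1z,\dots,a_mz$. Output the matrices,
in this basis, of left multiplication by $a_1,\dots,a_m$.
\end{enumerate}
\hrule\medskip

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Steps 1, 2 and 3 take polynomial time by Theorem~\ref{thm:order},
Lemma~\ref{lem:intersect} and Proposition~\ref{prop:finite}, respectively.
Step~4, and the return to the original basis of $\A$, are linear algebra
over $\K$. By Theorem~\ref{thm:rank} the element $z$ has rank one, so
$\dim_\K\A z=n$. The output therefore defines a unital $\K$-algebra homomorphism
$\A\to M_n(\K)$. It is injective because $\A$ is simple, and bijective because
both algebras have dimension $n^2$.
\end{proof}

\end{document}
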